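\documentclass[12pt, letterpaper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ld}{\mathds{L}^2_\dag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The L\'evy Fokker--Planck spectrum via Taylor coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Fontelos and Gonz\'alez introduced a Hilbert space of radial functions
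in which the L\'evy Fokker--Planck operator has an explicit orthonormal basis
of eigenfunctions. We give a short, self-contained proof of their theorem, in
every dimension $n\geq1$.

The proof rests on one identity: the Taylor coefficients of
$e^{|\xi|^{2s}}\widehat u(\xi)$ in the variable $|\xi|^{2s}$ are, up to explicit
constants, the scalar products of $u$ with the eigenfunctions. It is obtained
by multiplying two power series, and it gives orthogonality, completeness, the
spectrum and uniqueness at once. No spectral theory of the local operator is
used, and the explicit formulas require no evaluation of inverse Mellin
transforms.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $s\in(0,1)$, and consider radial solutions of the fractional heat equation
\begin{equation}\label{heat}
\varphi_t+(-\Delta)^s\varphi=0\quad\text{in }(0,\infty)\times\R^n,
\qquad \varphi|_{t=0}=\varphi_0.
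\end{equation}
After a self-similar rescaling, their evolution is governed by the L\'evy
Fokker--Planck operator
\[
L_su=(-\Delta)^su-\frac1{2s}\,x\cdot\nabla u-\frac n{2s}\,u,\qquad x\in\R^n.
\]

For $s=1$, Laguerre functions diagonalize this operator in the space
$L^2_r(\R^n,e^{|x|^2/4})$ of radial functions. Chan, Fontelos and Gonz\'alez
\cite{CFG} found a substitute for that space when $s<1$. To a radial $u$ they
associate the function $u^\dag$ determined by
\begin{equation}\label{dag}
\widehat u(\zeta)=\widehat{u^\dag}(\zeta^s),\qquad \zeta=|\xi|.
\end{equation}
Their space $\Ld$ consists of those $u$ for which
$u^\dag\in L^2_r(\R^n,e^{|x|^2/4})$, and it carries the scalar product
\begin{equation}\label{product}
\langle u_1,u_2\rangle_\dag
=\int_0^\infty u_1^\dag(\rho)\,\overline{u_2^\dag(\rho)}\,
e^{\rho^2/4}\rho^{n-1}\,d\rho .
\end{equation}
One of their formulas involves an operator $\Phi_s$, defined through the Mellin
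transform $\cM$. Namely, $u=\Phi_sU$ means that $\cM u=\Lambda_s\,\cM U$ in the
strip $n(1-s)<\re z<n$, where
\begin{equation}\label{Lambda}
\Lambda_s(z)=2^{z-\frac zs}\,
\frac{\Gamma(\frac z2)\,\Gamma(\frac{n-z}{2s})}
{\Gamma(\frac{n-z}2)\,\Gamma(\frac n2-\frac{n-z}{2s})}.
\end{equation}

Our purpose is to give a simpler proof of their main result
\cite[Theorem 1.1]{CFG}. It is stated there for $n\geq2$ and up to scalar
factors. We include $n=1$ and keep track of the constants.

\begin{thm}\label{thm1}
Let $s\in(0,1)$ and $n\geq1$. For $k\in\bN$, define $e_k=e_k^{(s)}$ and $N_k$ by
\begin{equation}\label{ek}
\widehat{e_k}(\zeta)=\zeta^{2sk}e^{-\zeta^{2s}},
\qquad N_k=\tfrac12\,k!\,\Gamma(k+\tfrac n2).
\end{equation}
\begin{enumerate}
\item[(i)] The functions $N_k^{-1/2}e_k$ form a complete orthonormal basis of
$\Ld$, and $L_se_k=ke_k$.

\item[(ii)] If $L_su=\nu u$ with $\nu\in\bC$ and $0\neq u\in\Ld$, then
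$\nu=k\in\bN$ and $u$ is a multiple of $e_k$. On the domain
$\{u\in\Ld: L_su\in\Ld\}$, the operator $L_s$ is self-adjoint, its resolvent is
compact, and its spectrum is $\bN$.

\item[(iii)] In terms of Laguerre polynomials,
\[
e_k=2^{-\frac n2}k!\;\Phi_s\Big\{
\big(\tfrac{r^{2s}}4\big)^{-\frac{n(1-s)}{2s}}e^{-\frac{r^{2s}}4}
L_k^{(\frac{n-2}2)}\big(\tfrac{r^{2s}}4\big)\Big\}.
\]

\item[(iv)] In terms of the Fox--Wright and Gauss functions, for every $r>0$,
\[
e_k(r)=
\begin{dcases}
\frac{2^{-\frac n2}}{s}\;{}_1\Psi_1\left(
\begin{matrix}(k+\tfrac n{2s},\tfrac1s)\\(\tfrac n2,1)\end{matrix}
\,;-\frac{r^2}4\right), & s>\tfrac12,\\
2^{1-\frac n2}\,\frac{\Gamma(n+k)}{\Gamma(\frac n2)}\;
{}_2F_1\big(\tfrac{n+k}2,\tfrac{n+k+1}2;\tfrac n2;-r^2\big), & s=\tfrac12,\\
2^{-\frac n2}\Big(\frac2r\Big)^{n+2sk}{}_1\Psi_1\left(
\begin{matrix}(sk+\tfrac n2,s)\\(-sk,-s)\end{matrix}
\,;-\Big(\frac2r\Big)^{2s}\right), & s<\tfrac12.
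\end{dcases}
\]
\end{enumerate}
\end{thm}

Parts (i) and (ii) are read off from the following identity, proved in
Proposition \ref{prop:key}: for every $u\in\Ld$ and every $\zeta\geq0$,
\begin{equation}\label{key}
\widehat u(\zeta)=e^{-\tau}\sum_{k=0}^\infty a_k(u)\,\tau^k,
\qquad\text{where}\quad \tau=\zeta^{2s},\quad
a_k(u)=\frac{\langle u,e_k\rangle_\dag}{N_k}.
\end{equation}
One would normally deduce such an expansion from the theorem. We prove it
first, by multiplying the exponential series with the series of the Hankel
kernel. Taking $u=e_j$ then gives orthogonality, and taking $u$ orthogonal to
all the $e_k$ gives completeness. Finally, $L_s$ multiplies the $k$-th
coefficient by $k$.

The identity also yields the expansion of solutions of \eqref{heat} from
\cite{CFG}, which we state in self-similar variables.

\begin{cor}\label{cor:heat}
Let $\varphi_0\in\Ld$ and $\varphi(t)=e^{-t(-\Delta)^s}\varphi_0$. Then, for
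$t\geq0$,
\[
(1+t)^{\frac n{2s}}\,\varphi\big(t,(1+t)^{\frac1{2s}}\,\cdot\,\big)
=\sum_{k=0}^\infty\frac{a_k(\varphi_0)}{(1+t)^k}\,e_k\qquad\text{in }\Ld .
\]
\end{cor}

\medskip

There are two lines of argument in \cite{CFG}. The shorter one transfers the
problem to $s=1$ by \eqref{dag}. It then relies on the local theory:
compactness in Gaussian weighted spaces \cite{EK}, the spectral theorem, the
basis property of Laguerre polynomials and a tabulated Bessel integral. The
longer one turns the eigenvalue problem into a difference equation in the
Mellin variable. It selects the eigenvalues by a residue computation and the
asymptotics of Kummer functions, and obtains uniqueness from a Liouville
theorem for periodic functions. Identity \eqref{key} replaces all of these
ingredients. In particular the local case is not assumed: the proof of (i) and
(ii) applies verbatim to $s=1$.

Part (iv) is derived in \cite{CFG} from Mellin--Barnes integrals, the Fox
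$H$-function and another tabulated integral. Here each formula comes from
integrating a series term by term. We do not discuss the adjoint problem, which
is treated there by duality.

\medskip

Several of the ideas below have earlier sources. In one dimension, the
substitution \eqref{dag} and the functions \eqref{ek} appear in the work of
Toenjes, Sokolov and Postnikov \cite{TSP1,TSP2}; see also \cite{JS}. In
\cite{TSP2} the eigenvalues of the Gaussian problem are selected by smoothness
of the Fourier transform at the origin. Sarkar \cite{Sarkar} intertwines L\'evy
Ornstein--Uhlenbeck operators with their drift part, in other function spaces
and under moment assumptions.

Sending eigenfunctions to monomials is the idea of Bargmann's transform
\cite{Bargmann}, which has radial versions \cite{BaGi,Wolf}. For $s=1$,
identity \eqref{key} is a form of this transform, and the generating function
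behind it is classical \cite[\S5.1]{Szego}. Lemma \ref{lem:Mellin} is known
\cite{Ormerod}, and we prove it by the Gaussian argument customary for Riesz
potentials \cite{Stein}. Applying it twice to recognize $\Phi_s$ follows
\cite[\S4.2]{CFG}. Series like those in (iv) go back, for stable densities on
the line, to Pollard \cite{Pollard} and Bergstr\"om \cite{Bergstrom}, and our
treatment of $s<\frac12$ adapts Pollard's integral along the negative axis.
What is contributed here is the proof organized around \eqref{key}. No result
of these works is assumed.

\medskip

Section \ref{sec:motivation} explains why \eqref{key} should be expected, and
Section \ref{sec:transforms} collects what we need about transforms. The
identity is proved in Section \ref{sec:functional}, and Theorem \ref{thm1} in
Section \ref{sec:eigenvalue}. The special functions are defined in the Appendix.

\medskip

We use the following conventions:
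\begin{itemize}
\item $\bN=\{0,1,2,\dots\}$, $b=\frac n2$, and $(a)_m=a(a+1)\cdots(a+m-1)$.
\item A radial function is identified with its profile in $r=|x|$ or
$\zeta=|\xi|$.
\item Formula \eqref{ek} with $s=1$ defines $e_k^{(1)}$.
\end{itemize}

\section{Motivation}\label{sec:motivation}

Nothing in this section is used later. In the variable $\tau=\zeta^{2s}$, the
Fourier transform turns $L_s$ into
\[
\tau+\tau\partial_\tau=e^{-\tau}\circ\tau\partial_\tau\circ e^{\tau}.
\]
The Euler operator $\tau\partial_\tau$ is diagonal on power series, so one
should look at the Taylor coefficients of $e^\tau\widehat u$. To see why they
are scalar products, let $\gamma(x)=e^{-x\cdot x/4}$ and complete the square:
\[
e^{|\eta|^2}\,\widehat{u^\dag}(\eta)
=(2\pi)^{-b}\int_{\R^n}u^\dag(x)\,\gamma(x+2i\eta)\,e^{|x|^2/4}\,dx .
\]
Derivatives at $\eta=0$ thus pair $u^\dag$ with derivatives of the Gaussian, and
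the weight is exactly the one in \eqref{product}.

\section{Fourier, Hankel and Mellin transforms}\label{sec:transforms}

\subsection{The Hankel kernel}

We write $\widehat f(\xi)=\cF f(\xi)=(2\pi)^{-b}\int_{\R^n}e^{-ix\cdot\xi}f(x)\,dx$.
With this normalization, for $t>0$,
\begin{equation}\label{Gauss}
g_t(r):=(2t)^{-b}e^{-r^2/(4t)}
\qquad\text{satisfies}\qquad \widehat{g_t}(\zeta)=e^{-t\zeta^2}.
\end{equation}
For radial $f\in L^1(\R^n)$ we use Hankel's formula, with its Bessel kernel
written as a series:
\begin{equation}\label{Hankel}
\cF f(\zeta)=\cF^{-1}f(\zeta)
=2^{1-b}\int_0^\infty\cJ\big(\tfrac{r^2\zeta^2}4\big)f(r)\,r^{n-1}\,dr,
\qquad
\cJ(y)=\sum_{m=0}^\infty\frac{(-y)^m}{m!\,\Gamma(b+m)}.
\end{equation}
Indeed, the unit sphere has measure $2\pi^b/\Gamma(b)$ and the mean of
$\omega_1^{2m}$ over it is $(\frac12)_m/(b)_m$, so the mean of
$e^{\pm it\omega_1}$ is $\Gamma(b)\cJ(t^2/4)$. Taking the mean of $e^{t\omega_1}$
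instead, we get
\begin{equation}\label{J-bound}
\sum_{m=0}^\infty\frac{(t^2/4)^m}{m!\,\Gamma(b+m)}\leq\frac{e^t}{\Gamma(b)},
\qquad t\geq0.
\end{equation}

\subsection{Mellin transform}

Let $\cM u(z)=\int_0^\infty u(r)r^{z-1}\,dr$. On a vertical line of absolute
convergence this is a Fourier transform in $\log r$, so it determines $u$.

\begin{lemma}\label{lem:Mellin}
Let $u$ be radial, with $|u(r)|\leq C(1+r)^{-n}$ and
$\widehat u\in L^1\cap L^\infty(\R^n)$. For $0<\re z<n$,
\[
\cM u(z)=K(z)\,\cM\widehat u(n-z),\qquad\text{where}\quad
K(z)=2^{z-b}\,\frac{\Gamma(\frac z2)}{\Gamma(\frac{n-z}2)}.
\]
\end{lemma}

\begin{proof}
By Parseval's formula and \eqref{Gauss},
\[
\int_0^\infty u(r)\,e^{-tr^2}r^{n-1}\,dr
=\int_0^\infty\widehat u(\zeta)\,g_t(\zeta)\,\zeta^{n-1}\,d\zeta .
\]
Multiply by $t^{\frac{n-z}2-1}$ and integrate over $t>0$. This replaces
$e^{-tr^2}$ by $\Gamma(\frac{n-z}2)r^{z-n}$, and $g_t(\zeta)$ by
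$2^{z-b}\Gamma(\frac z2)\zeta^{-z}$. Fubini's theorem applies because, under the
hypotheses, both Mellin integrals in the statement converge absolutely.
\end{proof}

\section{Functional analysis}\label{sec:functional}

\subsection{The space and the functions $e_k$}

If $v\in L^2_r(\R^n,e^{|x|^2/4})$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{exp-moment}
\int_0^\infty|v(\rho)|\,e^{c\rho}\rho^{n-1}\,d\rho<\infty
\qquad\text{for all }c\geq0.
\end{equation}
In particular $\widehat v(|\xi|^s)$ is bounded and continuous, so it is the
Fourier transform of a unique tempered distribution $u$. Thus $u\mapsto u^\dag$
is a bijection of $\Ld$ onto $L^2_r(\R^n,e^{|x|^2/4})$, and $\Ld$ is a Hilbert
space. For $u\in\Ld$, both $(-\Delta)^su=\cF^{-1}(|\xi|^{2s}\widehat u)$ and
$L_su$ are well-defined tempered distributions on $\R^n$. Equations involving
$L_s$ are understood in this sense. The $e_k$ are bounded and smooth, since
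their Fourier transforms are bounded and decay rapidly.

\begin{lemma}\label{lem:series}
If $\frac12<s\leq1$ and $r\geq0$, or if $s=\frac12$ and $0\leq r<1$, then
\begin{equation}\label{series}
e_k^{(s)}(r)=\frac{2^{-b}}s\sum_{m=0}^\infty
\frac{\Gamma(k+\frac{b+m}s)}{m!\,\Gamma(b+m)}\Big(-\frac{r^2}4\Big)^m .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{Hankel} to $\widehat{e_k}$ and integrate term by term, using
\[
\int_0^\infty\zeta^{2m+2sk+n-1}e^{-\zeta^{2s}}\,d\zeta
=\tfrac1{2s}\,\Gamma\big(k+\tfrac{b+m}s\big).
\]
Since $\widehat{e_k}\geq0$, this is legitimate whenever \eqref{series} converges
absolutely. The ratio of consecutive terms has modulus asymptotic to
$(m/s)^{1/s}m^{-2}r^2/4$, which tends to $0$ if $s>\frac12$ and to $r^2$ if
$s=\frac12$.
\end{proof}

Take $s=1$ and $y=\rho^2/4$. The sum in \eqref{series} is then
$y^{1-b}\frac{d^k}{dy^k}(y^{k+b-1}e^{-y})$, as one sees by expanding $e^{-y}$.
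By the definition \eqref{Laguerre} of the Laguerre polynomials, we obtain for
every $s$
\begin{equation}\label{ek-dag}
\big(e_k^{(s)}\big)^\dag(\rho)=e_k^{(1)}(\rho)
=2^{-b}k!\,e^{-\rho^2/4}L_k^{(b-1)}\big(\tfrac{\rho^2}4\big).
\end{equation}
In particular $e_k\in\Ld$.

\subsection{The coefficient identity}

\begin{prop}\label{prop:key}
For every $u\in\Ld$, the series in \eqref{key} converges for all $\tau$, and
\eqref{key} holds.
\end{prop}

\begin{proof}
Multiplying the two series and using \eqref{Laguerre}, we find
\[
e^\tau\cJ(\tau y)
=\sum_{k=0}^\infty\tau^k\sum_{m=0}^k\frac{(-y)^m}{(k-m)!\,m!\,\Gamma(b+m)}
=\sum_{k=0}^\infty\frac{L_k^{(b-1)}(y)}{\Gamma(k+b)}\,\tau^k .
\]
For $y=\rho^2/4$ and $\tau\geq0$, the absolute values of the terms add up to at
most $e^{\tau+\rho\sqrt\tau}/\Gamma(b)$, by \eqref{J-bound}. In view of
\eqref{exp-moment}, we may integrate term by term against
$2^{1-b}u^\dag(\rho)\rho^{n-1}\,d\rho$. By \eqref{Hankel}, and then by
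\eqref{ek-dag} and \eqref{product},
\[
e^\tau\,\widehat{u^\dag}(\sqrt\tau)
=\sum_{k=0}^\infty\frac{2^{1-b}\,\tau^k}{\Gamma(k+b)}
\int_0^\infty u^\dag(\rho)\,L_k^{(b-1)}\big(\tfrac{\rho^2}4\big)\rho^{n-1}\,d\rho
=\sum_{k=0}^\infty\frac{2\,\langle u,e_k\rangle_\dag}{k!\,\Gamma(k+b)}\,\tau^k .
\]
Since $\widehat{u^\dag}(\sqrt\tau)=\widehat u(\zeta)$, this is \eqref{key}.
\end{proof}

\begin{remark}
Our definition of $\Ld$ is that of \cite[\S1 and \S4.1]{CFG}. In
\cite[\S4.2]{CFG} the space is also described as a closure of test functions
supported away from the origin. This has to be read as a condition on $u^\dag$,
and it then gives the same space. Indeed, for irrational $s$ no nonzero test
function $u$ has finite norm: by \eqref{key}, $\widehat u$ would be a power
series in $\zeta^{2s}$ as well as in $\zeta^2$, and hence constant.
\end{remark}

\section{The eigenvalue problem via Taylor coefficients}\label{sec:eigenvalue}

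\subsection{Basis, spectrum and uniqueness}

\begin{proof}[Proof of Theorem \ref{thm1}\,(i) and (ii)]
Take $u=e_j$ in \eqref{key}. The left-hand side is $e^{-\tau}\tau^j$, so
comparing coefficients gives $\langle e_j,e_k\rangle_\dag=N_k\delta_{jk}$. If
$u$ is orthogonal to every $e_k$, then \eqref{key} gives $\widehat u=0$. Hence
the $N_k^{-1/2}e_k$ form a complete orthonormal basis.

Now let $u\in\Ld$. By \eqref{key}, $\widehat u$ is continuous, and it is smooth
for $\xi\neq0$ with gradient $O(|\xi|^{2s-1})$ near the origin. This gradient is
locally integrable, and so it is also the distributional one. Since
$\cF(x\cdot\nabla u)=-n\widehat u-\xi\cdot\nabla\widehat u$, we get
\[
\widehat{L_su}=|\xi|^{2s}\widehat u+\tfrac1{2s}\,\xi\cdot\nabla\widehat u
=(\tau+\tau\partial_\tau)\widehat u
=e^{-\tau}\sum_{k=0}^\infty k\,a_k(u)\,\tau^k .
\]
Comparing with \eqref{key} for $f\in\Ld$, we conclude that
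\[
L_su=f\qquad\Longleftrightarrow\qquad k\,a_k(u)=a_k(f)\quad\text{for all }k\in\bN .
\]
In particular $L_se_k=ke_k$. If $L_su=\nu u$, then $(k-\nu)a_k(u)=0$ for all $k$,
which proves uniqueness. Moreover, our basis identifies $L_s$ with
multiplication by $k$ on $\ell^2(\bN)$, taken on its maximal domain. That
operator is self-adjoint, with compact resolvent and spectrum $\bN$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:heat}]
The series converges in $\Ld$ by (i). By \eqref{key},
$\widehat\varphi(t)=e^{-(1+t)\tau}\sum_ka_k(\varphi_0)\tau^k$, and the rescaling
replaces $\tau$ by $\tau/(1+t)$. By \eqref{key} again, the two sides have the
same Fourier transform.
\end{proof}

This settles the spectral problem. It remains to rewrite \eqref{ek} in the
forms (iii) and (iv).

\subsection{Eigenfunctions in Mellin variable}

\begin{proof}[Proof of Theorem \ref{thm1}\,(iii)]
We first check that Lemma \ref{lem:Mellin} applies to $e_k^{(s)}$ for
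$0<s\leq1$. For $1\leq l\leq n$, the derivative
$\partial_{\xi_1}^l\widehat{e_k}$ is $O(|\xi|^{2s-l})$ near the origin and decays
rapidly at infinity, so it is integrable. We may therefore integrate by parts
$n$ times in $\xi_1$ in the inversion formula. (For $n\geq2$, almost every line
in this direction misses the origin. For $n=1$ we integrate only once, and
$\widehat{e_k}$ is continuous.) Thus $x_1^ne_k$ is bounded. As $e_k$ is radial
and bounded, $|e_k(r)|\leq C(1+r)^{-n}$.

Let $n(1-s)<\re z<n$ and $z'=n-\frac{n-z}s$, so that $0<\re z'<n$. Then
\eqref{Lambda} reads $\Lambda_s(z)=2^{n-\frac ns}K(z)/K(z')$, and the
substitution $\vartheta=\zeta^s$ gives
\[
\cM\big\{\cF e_k^{(s)}\big\}(n-z)=\tfrac1s\,\cM\big\{\cF e_k^{(1)}\big\}(n-z').
\]
Apply Lemma \ref{lem:Mellin} to both sides, and then substitute $\rho=r^s$:
\[
\cM e_k^{(s)}(z)=\frac{K(z)}{s\,K(z')}\,\cM e_k^{(1)}(z')
=\Lambda_s(z)\,\cM\big\{2^{\frac ns-n}r^{ns-n}e_k^{(1)}(r^s)\big\}(z).
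\]
By \eqref{ek-dag}, this is (iii).
\end{proof}

\subsection{Eigenfunctions in Euclidean variable}

\begin{proof}[Proof of Theorem \ref{thm1}\,(iv)]
\emph{The case $s>\frac12$.} This is Lemma \ref{lem:series}.

\smallskip
\emph{The case $s=\frac12$.} For $r<1$, insert
$\Gamma(a+2m)=\Gamma(a)\,4^m(\frac a2)_m(\frac{a+1}2)_m$, with $a=n+k$, into
\eqref{series}. The resulting formula extends to all $r>0$ because both sides
are real analytic. For $e_k$, this follows from the exponential decay of
$\widehat{e_k}=\zeta^ke^{-\zeta}$.

\smallskip
\emph{The case $s<\frac12$.} We write $e_k$ as a superposition of Gaussians. The
function $f(w)=w^{sk}e^{-w^s}$ is holomorphic in $\bC\setminus(-\infty,0]$ and
continuous up to each side of the cut. It satisfies
$|f(w)|\leq|w|^{sk}e^{-|w|^s\cos\pi s}$, where $\cos\pi s>0$. Cauchy's formula in
the slit plane therefore gives, for $\zeta>0$,
\begin{equation}\label{Stieltjes}
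\widehat{e_k}(\zeta)=f(\zeta^2)=\int_0^\infty\frac{h(\mu)}{\zeta^2+\mu}\,d\mu
=\int_0^\infty\!\!\int_0^\infty e^{-t\zeta^2}e^{-t\mu}h(\mu)\,d\mu\,dt,
\end{equation}
where, with $\beta_j=s(k+j)$,
\begin{equation}\label{h}
h(\mu)=-\frac1\pi\im f(-\mu+i0)
=-\sum_{j=0}^\infty\frac{(-1)^j}{j!}\,\frac{\sin\pi\beta_j}\pi\,\mu^{\beta_j}.
\end{equation}
The function $h$ is $O(\mu^s)$ at the origin and decays rapidly at infinity.
Hence $\iint e^{-t\mu}|h(\mu)|\,d\mu\,dt=\int|h(\mu)|\,\frac{d\mu}\mu<\infty$.
All the $g_t$ have the same $L^1$ norm, so \eqref{Stieltjes}, \eqref{Gauss} and
Fubini's theorem yield
\begin{equation}\label{mixture}
e_k(r)=\int_0^\infty\!\!\int_0^\infty g_t(r)\,e^{-t\mu}h(\mu)\,d\mu\,dt
\qquad\text{for almost every }r>0.
\end{equation}
Euler's integral, used first in $\mu$ and then in $1/t$, gives
\[
I_j:=\int_0^\infty\!\!\int_0^\infty g_t(r)\,e^{-t\mu}\mu^{\beta_j}\,d\mu\,dt
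=2^{-b}\,\Gamma(1+\beta_j)\,\Gamma(b+\beta_j)\Big(\frac2r\Big)^{n+2\beta_j}.
\]
The series $\sum_jI_j/j!$ converges locally uniformly in $r>0$, because the
ratio of consecutive terms is $O(j^{2s-1})$. So we may insert \eqref{h} into
\eqref{mixture} and integrate term by term. By the reflection formula
$-\frac{\sin\pi\beta}\pi\,\Gamma(1+\beta)=\frac1{\Gamma(-\beta)}$,
\[
e_k(r)=2^{-b}\sum_{j=0}^\infty\frac{(-1)^j}{j!}\,
\frac{\Gamma(b+\beta_j)}{\Gamma(-\beta_j)}\Big(\frac2r\Big)^{n+2\beta_j}.
\]
Both sides are continuous, so this holds for all $r>0$. It is the last formula
in (iv).
\end{proof}

\appendix

\section{Laguerre polynomials and hypergeometric series}

The Laguerre polynomials are defined by Rodrigues' formula, which Leibniz's rule
turns into a finite sum:
\begin{equation}\label{Laguerre}
L_k^{(b-1)}(y)=\frac{y^{1-b}e^y}{k!}\,\frac{d^k}{dy^k}\big(y^{k+b-1}e^{-y}\big)
=\Gamma(k+b)\sum_{m=0}^k\frac{(-y)^m}{(k-m)!\,m!\,\Gamma(b+m)}.
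\end{equation}
The Fox--Wright and Gauss functions are
\[
{}_1\Psi_1\left(\begin{matrix}(a,A)\\(c,C)\end{matrix}\,;w\right)
=\sum_{m=0}^\infty\frac{\Gamma(a+Am)}{\Gamma(c+Cm)}\,\frac{w^m}{m!},
\qquad
{}_2F_1(a,a';c;w)=\sum_{m=0}^\infty\frac{(a)_m(a')_m}{(c)_m}\,\frac{w^m}{m!}.
\]
Here $1/\Gamma$ vanishes at the non-positive integers, and ${}_2F_1$ is continued
analytically from $|w|<1$ to $\bC\setminus[1,\infty)$. Nothing beyond these
definitions is used above.

\end{document}
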